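\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry,amssymb,amsmath,amsthm,parskip,microtype,times}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\trans}{\intercal}
\DeclareMathOperator{\md}{mdeg}
\DeclareMathOperator{\dist}{dist}
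\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Pfaffian Tubes and Network Width]{Sharp Tube Bounds for Pfaffian Sets and the Width of Sigmoid Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Gaussian measure of the $\varepsilon$-neighbourhood of a possibly singular Pfaffian set of codimension $c$ by $C\varepsilon^c$, with an explicit constant independent of the ambient dimension $n$. For classifiers with one hidden sigmoid layer of width $w$, rational weights and fixed lattice constant, we improve the condition-number tail $O(w^n/t)$ of Lezeau and Lotz to the optimal $O(w/t)$. The dependence on the width of the first layer remains linear at every depth. For real weight vectors of comparable norms we prove the bound $O(w^2\log w/t)$ in every dimension, and we show that the linear bound fails: the tail can be of order $w\log w/t$.
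\end{abstract}

\maketitle

\section{Introduction}
Khovanskii's theory counts the solutions of equations in Pfaffian functions, a class containing the polynomials, the exponential and the logistic sigmoid $\sigma(t)=(1+\ee^{-t})^{-1}$. Lezeau and Lotz~\cite{LL26} turned these counts into bounds for the volume of tubular neighbourhoods. Their main result~\cite[Theorem 3.9]{LL26} concerns a regular hypersurface $V\subset\R^n$ of format $(\alpha,\beta,s)$ and a point $X$ uniform in a ball of radius $\rho$. To leading order, it bounds $\prob\{\dist(X,V)\le\varepsilon\}$ by $\varepsilon/\rho$ times a constant that grows like $n^{s+1}$ when $\alpha+\beta\ge3$. They also study the condition number
\[
\mC_p(x)=\frac{\|x-p\|}{\dist(x,\Sigma)}
\]
of a classifier with $m$ scores, where $\Sigma$ is the set on which the largest score is tied. For one hidden sigmoid layer of width $w$ with rational weights, they obtain the tail $O(w^n/t)$. They leave open whether this exponent is sharp, and how to extend their tube formula to singular sets without losing the codimension. We settle both questions and then drop the rationality assumption.

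Let $V\subset\R^n$ be a Pfaffian set of format $(\alpha,\beta,s)$ and codimension at least $c\ge1$, with arbitrary singularities, and put $D=\alpha+2\beta+1$. For $X\sim\mathcal N(p,\varsigma^2I_n)$, Theorem~\ref{thm:pfaffian} gives
\[
\prob\{\dist(X,V)\le\varepsilon\}\le 2^{\frac{s(s-1)}2}D^s\left(\frac{2^{s+1}D\varepsilon}{\varsigma}\right)^c .
\]
Neither $n$ nor the number of equations appears. For uniform sampling the dimension enters through the factor $n^{(c+1)/2}$. The exponents of $\varepsilon$, of $\beta$ and of $n$ are each optimal.

Next consider one hidden sigmoid layer with weight vectors $a_1,\dots,a_w\in q^{-1}\Z^n$ and lattice constant $L=\max_k\|qa_k\|_\infty$. Put $\Lambda=\sum_k\|qa_k\|_1\le nLw$. Under uniform or Gaussian sampling, Theorem~\ref{thm:lattice} and Corollary~\ref{cor:tails} give
\[
\prob\{\mC_p(X)>t\}\le 7\binom m2\frac{\sqrt n\,\Lambda}{t},\qquad t>0.
\]
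This is linear in the width. It needs no regularity assumption, and the underlying tube bound holds even for perturbations in the maximum norm. For every $n$ and $w$, the leading coefficient of our tube bound for regular zero sets is best possible. If further layers of fixed widths and arbitrary real weights are added, the tail is still $O(w/t)$ and the Gauss map has degree $O(w^n)$ (Theorem~\ref{thm:deep}). This proves Conjecture~4.11 of~\cite{LL26} when only the first layer grows.

For real weights, the bound of~\cite{LL26} contains the factor $2^{w(w-1)/2}$. Theorem~\ref{thm:real} replaces it by a polynomial whose degree does not depend on $n$. With $\kappa=\max_k\|a_k\|/\min_k\|a_k\|$ and an absolute constant $C$,
\[
\prob\{\mC_p(X)>t\}\le C\binom m2\frac{n\,\kappa\,w^2\log(2w)}{t}
\]
for all biases, output coefficients, centres and sampling scales. One might hope for a linear bound here too. This is false: by Theorem~\ref{thm:lower}, the coefficient of $1/t$ can be of order $w\log w$ with $\kappa\le2$.

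\subsection{Previous and related work}
Weyl's formula~\cite{Wey39} leads to tube bounds for smooth algebraic complete intersections~\cite{Lot15}; see~\cite{BC13} for the role of such bounds in the analysis of condition numbers. Basu and Lerario~\cite{BL23} treat singular algebraic sets by means of polar varieties, and explain in their Remark~1.2 why this is hard to extend. Vitushkin's variations~\cite{YC04} and the covering bounds of Zhang and Kileel~\cite{ZK25} do give the power $\varepsilon^c$ for Pfaffian sets, with constants at least exponential in $n$. Our Proposition~\ref{prop:gaussian} is a version of Taylor's Gaussian kinematic formula~\cite{Tay06} with absolute curvatures. Its first term is the count along random ellipses by which Kane~\cite{Kan11} bounded the Gaussian surface area of algebraic hypersurfaces.

Pfaffian bounds for the VC dimension and the Betti numbers of sigmoid networks appear in~\cite{KM97,BS14}. The use of Bernstein's theorem for their Gauss maps, and the passage to nearby levels, are taken from~\cite{LL26}. Rational weights are destroyed by a general affine section but survive on coordinate sections, so we use only the latter. Covering estimates by coordinate sections go back to Vitushkin; see Friedland and Yomdin~\cite{FY13}. A sign rule for Lagrange multipliers gives us the sharp constant.

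For real weights we restrict to complex lines. Lemma~\ref{lem:lines} is a quantitative form of the principle that a power series converging on sufficiently many lines converges near the origin~\cite{Lel51,LM88}. Counting zeros through growth estimates and through the variation of the argument follows the work of Tijdeman~\cite{Tij71} and Voorhoeve~\cite{Voo76} on exponential polynomials. For sums of real powers of polynomials, exponential zero bounds were recently made polynomial, by other methods, in~\cite{BKLNZ26}.

\subsection{Structure of the paper}
Section~\ref{sec:pfaffian} collects the zero counts that we need, and Section~\ref{sec:tubes} proves the Pfaffian tube formula. Section~\ref{sec:networks}, which is independent of Section~\ref{sec:tubes}, treats sigmoid networks. Section~\ref{sec:robustness} derives the tail bounds, and Section~\ref{sec:conclusions} states what remains open.

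\subsection{Notation and conventions}
We write $[n]=\{1,\dots,n\}$ and $\cZ(f_1,\dots,f_k)$ for a common real zero set. The distance $\dist$ is Euclidean, and $\dist_\infty\le\dist$ refers to the maximum norm. The closed ball $B(p,\rho)\subset\R^n$ has volume $\omega_n\rho^n$, with $\omega_0=1$. The numbers $\theta_n=2\omega_{n-1}/\omega_n$ increase with $n$ and satisfy
\[
\sqrt{2n/\pi}\le\theta_n\le\sqrt{2(n+1)/\pi}.
\]
For $I\subseteq[n]$, the symbols $x_I$ and $\nabla_If$ denote the components indexed by $I$. The constants $C$ and those implicit in $O$ and $\Omega$ are absolute unless a dependence is stated.

\section{Pfaffian functions and Pfaffian sets}\label{sec:pfaffian}
All Pfaffian functions in this paper are defined on the whole of a Euclidean space. We refer to~\cite{Kho91,GV04} for background.

\begin{definition}
A \emph{Pfaffian chain} of length $s\ge0$ and degree $\alpha\ge1$ is a sequence $\mathbf q=(q_1,\dots,q_s)$ of real analytic functions on $\R^n$ such that each $\partial_jq_i$ is a polynomial of degree at most $\alpha$ in $x,q_1,\dots,q_i$. A polynomial of degree at most $\beta\ge1$ in $x$ and $\mathbf q$ is a \emph{Pfaffian function} of format $(\alpha,\beta,s)$. A \emph{Pfaffian set} of this format is the common zero set of finitely many such functions with the same chain.
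\end{definition}

Affine substitutions preserve the format, and partial derivatives have degree at most $\alpha+\beta-1$ in the same chain. A solution of a square system is \emph{non-degenerate} if the Jacobian matrix is invertible there.

\begin{theorem}[{Khovanskii, see~\cite[Theorem 3.1]{GV04}}]\label{thm:khovanskii}
A system of $n$ Pfaffian equations on $\R^n$ with a common chain and formats $(\alpha,\beta_i,s)$ has at most
\[
2^{\frac{s(s-1)}2}\beta_1\cdots\beta_n\bigl(\beta_1+\dots+\beta_n-n+\min\{n,s\}\alpha+1\bigr)^s
\]
non-degenerate solutions.
\end{theorem}

\begin{theorem}[Bernstein~\cite{Ber75}]\label{thm:bernstein}
If $d$ Laurent polynomials in $d$ variables have their exponents in a box with side lengths $\Lambda_1,\dots,\Lambda_d$, then they have at most $d!\,\Lambda_1\cdots\Lambda_d$ non-degenerate common zeros in $(\C\setminus\{0\})^d$.
\end{theorem}

Khovanskii's induction rests on the following form of Rolle's theorem~\cite[Section 3]{LN26}. Let $\mathcal K$ be a compact regular fibre of a smooth map $F\colon\R^{N+1}\to\R^N$, and let $g$ be smooth with only non-degenerate zeros on $\mathcal K$. If a smooth function $\psi$ agrees with $\det\dd(F,g)$ on $\cZ(g)$, then $\psi|_{\mathcal K}$ has a regular value $\delta$ with
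\begin{equation}\label{eq:rolle}
|\mathcal K\cap\{g=0\}|\le|\mathcal K\cap\{\psi=\delta\}|.
\end{equation}
Running the induction with two separate degrees gives the next lemma.

\begin{lemma}\label{lem:bidegree}
Let $\mathbf q$ be a chain of length $s$ and degree $\alpha$ on $\R^k$. Consider $d+k$ equations in $(y,t)\in\R^d\times\R^k$ that are polynomials of degree at most $D\ge1$ in $y$ and at most $\beta\ge1$ in $(t,\mathbf q(t))$. They have $O_{d,k,\alpha,\beta,s}(D^d)$ non-degenerate solutions.
\end{lemma}

\begin{proof}
Fix finitely many non-degenerate solutions. If $s=0$, translate them off the coordinate hyperplanes and use Theorem~\ref{thm:bernstein}.

If $s\ge1$, introduce variables $t',t''$, replace $q_s$ by $t'$ in every equation, and append $\|y\|^2+\|t\|^2+t'^2+t''^2=R^2$. For large $R$, each chosen solution lifts to a non-degenerate solution of these equations together with $g:=q_s(t)-t'=0$. The lifts persist under a small change of the constant terms of the first $d+k+1$ equations. By Sard's theorem, we may therefore assume that these equations define a compact regular fibre $\mathcal K$ on which all zeros of $g$ are non-degenerate. Write the Jacobian determinant as a polynomial in the variables and the chain, and obtain $\psi$ by replacing $q_s$ with $t'$. Its degree in $y$ is at most $2(d+k+1)D$, and its degree in the remaining arguments is bounded independently of $D$. Now~\eqref{eq:rolle} reduces the count to a system with the chain $q_1,\dots,q_{s-1}$, and we conclude by induction.
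\end{proof}

Singular zero sets will be approached through regular levels, as in~\cite[Corollary 4.17]{LL26}.

\begin{lemma}\label{lem:levels}
Let $f\not\equiv0$ be real analytic on $\R^n$, let $\delta_j\downarrow0$, and put $V_j=\{|f|=\delta_j\}$. For every random vector $X$ and all $\varepsilon'>\varepsilon>0$,
\[
\prob\{\dist(X,\cZ(f))\le\varepsilon\}\le\liminf_{j\to\infty}\prob\{\dist(X,V_j)\le\varepsilon'\}.
\]
The same holds for $\dist_\infty$.
\end{lemma}

\begin{proof}
Every ball around a zero of $f$ contains a point where $f\ne0$, and hence meets $V_j$ for all large $j$. Thus $\dist(x,\cZ(f))\le\varepsilon$ implies $\dist(x,V_j)\le\varepsilon'$ for all large $j$. Apply Fatou's lemma.
\end{proof}

\section{Tubular neighbourhoods of Pfaffian sets}\label{sec:tubes}

\subsection{Sections by random ellipsoids}
Let $g\colon\R^n\to\R$ be smooth with $0$ as a regular value. For $d\ge1$, let $G$ be an $n\times(d+1)$ matrix with independent standard Gaussian entries, and put $F(u)=g(Gu)$, where $u=(u_0,\dots,u_d)$. Denote by $N_d$ the number of non-degenerate solutions with $(u_0,u_1)\ne0$ of
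\begin{equation}\label{eq:sphere-system}
\|u\|^2=1,\qquad F(u)=0,\qquad \partial_iF(u)-u_i\langle u,\nabla F(u)\rangle=0\quad(2\le i\le d).
\end{equation}

\begin{proposition}\label{prop:gaussian}
For $M=\cZ(g)$ and $X\sim\mathcal N(0,I_n)$,
\[
\prob\{\dist(X,M)\le\varepsilon\}\le\frac12\sum_{d\ge1}\frac{\omega_d}{(2\pi)^{d/2}}\,\varepsilon^d\,\E N_d .
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be the density of $X$. At $x\in M$, put $\nu=\nabla g/\|\nabla g\|$ and $h=\langle x,\nu\rangle$, and let $S$ be the restriction of the form $\operatorname{Hess}g/\|\nabla g\|$ to $T_xM$. Since $M$ is closed, every point of the neighbourhood has the form $x+t\nu$ with $|t|\le\varepsilon$. We have $\varphi(x+t\nu)\le\varphi(x)\ee^{-th}$, so the area formula bounds the probability by
\[
\int_M\int_{-\varepsilon}^\varepsilon|\det(I+tS)|\,\ee^{-th}\varphi(x)\,\dd t\,\dd x.
\]
Let $W_j$ have $j$ independent standard Gaussian columns in $T_xM$. Diagonalising $S$ and using the Cauchy--Binet formula shows that $\E\det(W_j^\trans SW_j)$ is $j!$ times the $j$-th elementary symmetric function of the eigenvalues of $S$. Expansion in principal minors then gives
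\[
\det(I+tS)\,\ee^{-th}=\sum_{j\ge0}\frac{t^j}{j!}\,\E\det(W_j^\trans SW_j-hI_j).
\]
Consequently
\begin{equation}\label{eq:series}
\prob\{\dist(X,M)\le\varepsilon\}\le\sum_{d\ge1}\frac{2\varepsilon^d}{d!}A_{d-1},\qquad
A_j:=\int_M\E\bigl|\det(W_j^\trans SW_j-hI_j)\bigr|\,\varphi(x)\,\dd x.
\end{equation}

We now compute $\E N_d$. For $u\in S^d$ with $(u_0,u_1)\ne0$, let $L_u$ be the great sphere in the span of $u,e_2,\dots,e_d$. The vectors $e_i-u_iu$, $2\le i\le d$, form a basis of $T_uL_u$. Choose locally an orthonormal frame $\tau_0,\dots,\tau_{d-1}$ of $S^d$ in which $\tau_1,\dots,\tau_{d-1}$ span $T_uL_u$. Then $N_d$ counts the non-degenerate zeros on the sphere of $Z=(F,\partial_{\tau_1}F,\dots,\partial_{\tau_{d-1}}F)$.

For fixed $u$, the vectors $x=Gu$, $Y=G\tau_0$ and the columns of $W=(G\tau_1,\dots,G\tau_{d-1})$ are independent standard Gaussians. In these terms $Z(u)=(g(x),W^\trans\nabla g(x))$, which is a submersion in $G$ along its zero set. At a zero, $u$ is a critical point of $F|_{L_u}$ with Hessian $\|\nabla g\|(W^\trans SW-hI_{d-1})$. Hence
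\[
|\det\dd Z(u)|=|\langle\nabla g,Y\rangle|\,\|\nabla g\|^{d-1}\bigl|\det(W^\trans SW-hI_{d-1})\bigr|.
\]
The coarea formula on the manifold $\{(G,u)\colon Z(u)=0\}$ yields the Kac--Rice identity
\[
\E N_d=\int_{S^d}\E\bigl[\delta_0(Z(u))\,|\det\dd Z(u)|\bigr]\,\dd u .
\]
The condition $g(x)=0$ contributes the measure $\varphi\,\dd x/\|\nabla g\|$ on $M$. Each of the $d-1$ other conditions contributes $(2\pi)^{-1/2}/\|\nabla g\|$ and makes a column of $W$ standard Gaussian in $T_xM$. Finally, $\E|\langle\nabla g,Y\rangle|=2(2\pi)^{-1/2}\|\nabla g\|$. Thus $\E N_d=2(2\pi)^{-d/2}\vol(S^d)A_{d-1}$. Substitute this in~\eqref{eq:series} and use $d!\,\omega_d\vol(S^d)=2(2\pi)^d$.
\end{proof}

\subsection{A dimension-free tube formula}
We approximate a singular set by hypersurfaces. Its codimension is recovered because random ellipsoids of small dimension miss the set.

\begin{theorem}\label{thm:pfaffian}
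Let $V\subset\R^n$ be a Pfaffian set of format $(\alpha,\beta,s)$ with $\dim V\le n-c$, where $c\ge1$. Put $D=\alpha+2\beta+1$ and
\[
K_c=2^{\frac{s(s-1)}2+(s+1)c}D^{s+c}.
\]
For every $\varepsilon>0$,
\[
\prob\{\dist(X,V)\le\varepsilon\}\le
\begin{cases}
K_c\,(\varepsilon/\varsigma)^c&\text{if }X\sim\mathcal N(p,\varsigma^2I_n),\\
3K_c\,n^{(c+1)/2}(\varepsilon/\rho)^c&\text{if $X$ is uniform in }B(p,\rho).
\end{cases}
\]
\end{theorem}

\begin{proof}
In the Gaussian case, an affine substitution reduces to $p=0$ and $\varsigma=1$. We may assume $2^{s+1}D\varepsilon<1$, since otherwise the bound is at least one. Write $V=\cZ(f_1,\dots,f_k)$ and $f=\sum_if_i^2$. Choose regular values $\delta_j\downarrow0$ of $f$, and apply Proposition~\ref{prop:gaussian} to $g=f-\delta_j$.

The system~\eqref{eq:sphere-system} has $d+1$ variables and degrees at most $2,2\beta,D,\dots,D$. The bracket in Theorem~\ref{thm:khovanskii} is at most $dD+d(\alpha-1)+1\le2dD$. Since $d\le2^{d-1}$,
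\[
N_d\le2\cdot2^{\frac{s(s-1)}2}D^d(2dD)^s\le2\cdot2^{\frac{s(s-1)}2}D^s(2^sD)^d .
\]
Suppose $d<c$. The analytic set $V$ is a countable union of submanifolds of codimension at least $c$, and $(G,u)\mapsto Gu$ is a submersion. By parametric transversality, $G(S^d)$ almost surely misses $V$. In that event $f$ has a positive minimum on $G(S^d)$, so $N_d=0$ for large $j$. Bounded convergence gives $\E N_d\to0$.

Now use $\omega_d\le(2\pi)^{d/2}$ and Lemma~\ref{lem:levels}, and let $\varepsilon'\downarrow\varepsilon$. We obtain
\[
\prob\{\dist(X,V)\le\varepsilon\}\le2^{\frac{s(s-1)}2}D^s\sum_{d\ge c}(2^sD\varepsilon)^d\le2^{\frac{s(s-1)}2+1}D^s(2^sD\varepsilon)^c\le K_c\varepsilon^c.
\]
For the uniform case take $\varsigma=\rho/\sqrt n$. On $B(p,\rho)$, the ratio of the uniform density to the Gaussian density is at most $(2\pi\ee/n)^{n/2}/\omega_n$. By Stirling's formula this is at most $3\sqrt n$.
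\end{proof}

\begin{remark}
The set $V=\{\|x\|=\rho,\ x_1=\dots=x_{c-1}=0\}$ gives, in $B(0,\rho)$, a probability asymptotic to $\frac12\omega_c(n-c+1)(\omega_{n-c+1}/\omega_n)(\varepsilon/\rho)^c$. For fixed $c$ this has order $n^{(c+1)/2}(\varepsilon/\rho)^c$, so these two exponents are optimal. For the degree, take the chain $(\ee^{\lambda_ix_1})_{i\le s}$ with $\lambda_1,\dots,\lambda_s$ linearly independent over $\Q$. A nonzero function of $x_1$ with format $(1,\beta,s)$ can have $\binom{\beta+s+1}{s+1}-1$ prescribed zeros. Adding one polynomial equation of degree $\beta$ in each of $x_2,\dots,x_c$ produces $\Omega_s(\beta^{s+c})$ parallel affine subspaces of codimension $c$ near the centre.
\end{remark}

\section{Tubular neighbourhoods of neural networks}\label{sec:networks}
A difference of two scores of a network with one hidden sigmoid layer has the form
\begin{equation}\label{eq:network}
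f(x)=c_0+\sum_{k=1}^wd_k\,\sigma(a_k^\trans x+b_k),\qquad a_k\in\R^n\setminus\{0\},\quad c_0,d_k,b_k\in\R .
\end{equation}
Units with zero weight vector have been absorbed into $c_0$.

\subsection{Coordinate sections}
Let $0$ be a regular value of a smooth function $g$ on $\R^d$. The generalised Gauss map of $\cZ(g)$ sends a pair $(x,v)$, with $v$ a unit normal at $x$, to $v$. Its maximal degree $\md(\cZ(g))$ is the supremum of the cardinalities of its regular fibres. By~\cite[Lemma 3.6]{LL26}, the points of a regular fibre over $v$ are non-degenerate solutions of
\begin{equation}\label{eq:gauss-system}
g=\partial_{\tau_1}g=\dots=\partial_{\tau_{d-1}}g=0,
\end{equation}
where $\tau_1,\dots,\tau_{d-1}$ is a basis of $v^\perp$. An \emph{$I$-slice} of $\R^n$ is obtained by fixing the coordinates outside $I$ to a value $\xi$.

\begin{proposition}\label{prop:coordinate}
Let $f\colon\R^n\to\R$ be smooth, depend only on the coordinates in $J\subseteq[n]$, and have $0$ as a regular value. Put $V=\cZ(f)$. Suppose that for $\varnothing\ne I\subseteq J$, every transverse section of $V$ by an $I$-slice has maximal degree at most $N_I<\infty$. If $X$ is uniform in $B(p,\rho)$ and $u=\theta_n\varepsilon/\rho$, then
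\[
\prob\{\dist_\infty(X,V)\le\varepsilon\}\le(1+u)^{|J|}\sum_{\varnothing\ne I\subseteq J}N_Iu^{|I|}.
\]
\end{proposition}

\begin{proof}
By the theorems of Sard and Fubini, there is $v\in\R^J$ with nonzero entries such that, for each $I$, almost every $I$-slice is transverse to $V$ and has $v_I/\|v_I\|$ as a regular value of the Gauss map of the section. Such a slice contains at most $N_I$ points of
\[
P_I=\{z\in V\colon v_I=\mu\nabla_If(z)\text{ for some }\mu\in\R\}.
\]
For $z\in P_I$ the multiplier $\mu$ is unique, and we put $r_j(z)=v_j-\mu\,\partial_jf(z)$ for $j\in J\setminus I$. If $r_j(z)=0$, then $z\in P_{I\cup\{j\}}$, and the latter set is finite in almost every $(I\cup\{j\})$-slice. By Fubini's theorem, almost every $I$-slice therefore has the further property that all $r_j$ are nonzero at its points of $P_I$. Call a slice \emph{generic} if it has all these properties.

Let $Q=[-\varepsilon,\varepsilon]^J\times\{0\}$. For almost every $x$, no vertex of $x+Q$ lies in $V$ and every face of positive dimension spans a generic slice. Take such an $x$ with $\dist_\infty(x,V)\le\varepsilon$, so that $V$ meets $x+Q$. Let $z$ minimise $\langle v,z_J\rangle$ on this intersection. Then $I=\{j\in J\colon|z_j-x_j|<\varepsilon\}$ is nonempty, and $z\in P_I$ by the Lagrange condition. For $j\in J\setminus I$ we can vary $z_j$ and remain on $V$ by adjusting $z_I$. The objective then changes at the rate $r_j(z)\ne0$, so minimality forces
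\[
x_j=z_j+\varepsilon\sgn r_j(z),\qquad j\in J\setminus I .
\]
Thus $(I,z)$ determines all coordinates of $x$ outside $I$, and confines $x_I$ to a cube of volume $(2\varepsilon)^{|I|}$.

For a sign vector $\eta$, let $N_{I,\eta}(\xi)$ count the points of $P_I$ in the slice $\xi$ with $(\sgn r_j)_j=\eta$. Let $B_I$ be the projection of $B(p,\rho)+Q$ to the coordinates outside $I$. The points $x\in B(p,\rho)$ leading to a given pair $(I,\eta)$ have volume at most $(2\varepsilon)^{|I|}\int_{B_I}N_{I,\eta}(\xi)\,\dd\xi$. Summing over $\eta$ gives at most $N_I(2\varepsilon)^{|I|}\vol B_I$. Since $B_I$ is the sum of a ball and a cube,
\[
(2\varepsilon)^{|I|}\vol B_I=\sum_{I\subseteq I'\subseteq J}(2\varepsilon)^{|I'|}\omega_{n-|I'|}\rho^{n-|I'|}\le\omega_n\rho^nu^{|I|}(1+u)^{|J|}.
\]
Here we used $2^d\omega_{n-d}/\omega_n\le\theta_n^d$. Sum over $I$.
\end{proof}

\subsection{Rational weights}

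\begin{theorem}\label{thm:lattice}
Let $f\not\equiv0$ be as in~\eqref{eq:network}, with $a_k\in q^{-1}\Z^n$ for a positive integer $q$, and put $\Lambda=\sum_k\|qa_k\|_1$. Let $X$ be uniform in $B(p,\rho)$. Then, for every $\varepsilon>0$,
\begin{equation}\label{eq:lattice}
\prob\{\dist_\infty(X,\cZ(f))\le\varepsilon\}\le7\sqrt n\,\Lambda\,\frac\varepsilon\rho .
\end{equation}
If $0$ is a regular value of $f$ and $u=\theta_n\varepsilon/\rho<1/\Lambda$, then
\begin{equation}\label{eq:lattice-sharp}
\prob\{\dist_\infty(X,\cZ(f))\le\varepsilon\}\le\frac{\ee^{\Lambda u}}{1-\Lambda u}\,\Lambda u .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $0$ is a regular value. Put $\Lambda_j=\sum_k|qa_{kj}|$ and $J=\{j\colon\Lambda_j\ge1\}$, so that $|J|\le\Lambda$. The function
\[
g(x)=f(x)\prod_k\bigl(1+\ee^{-a_k^\trans x-b_k}\bigr)
\]
has the same regular zero set as $f$. On an $I$-slice it is a Laurent polynomial in $y_j=\ee^{-x_j/q}$, $j\in I$, with exponents in a box of side lengths $\Lambda_j$. Differentiation in $x$ introduces no new exponents. Applying Theorem~\ref{thm:bernstein} to~\eqref{eq:gauss-system}, we may take $N_I=|I|!\prod_{j\in I}\Lambda_j$. Then $\sum_{|I|=d}N_I\le\Lambda^d$, and Proposition~\ref{prop:coordinate} gives~\eqref{eq:lattice-sharp}.

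For $\Lambda u\le1/3$ this bound is at most $3\Lambda u$, and for larger $u$ the bound $3\Lambda u$ is trivial. For general $f$, apply it to $f\pm\delta_j$, where $\delta_j\downarrow0$ and $\pm\delta_j$ are regular values. Lemma~\ref{lem:levels} gives the bound $6\Lambda u$, and $6\theta_n\le7\sqrt n$.
\end{proof}

\begin{remark}\label{rem:sharp}
If $V$ is a union of $N$ parallel hyperplanes and $X$ is uniform in $B(0,\rho)$, then
\begin{equation}\label{eq:hyperplanes}
\lim_{\rho\to\infty}\lim_{\varepsilon\to0}\frac\rho\varepsilon\,\prob\{\dist(X,V)\le\varepsilon\}=N\theta_n .
\end{equation}
Take $a_k=e_1$ and distinct biases, so that $\Lambda=w$. After clearing denominators, the functions~\eqref{eq:network} give all polynomials of degree at most $w$ in $\ee^{-x_1}$. Hence $N=w$ occurs with simple zeros, and the leading term $\Lambda u$ of~\eqref{eq:lattice-sharp} is best possible for every $n$ and $w$.
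\end{remark}

A score difference of a deeper network has the form $\Phi(g_1,\dots,g_k)$, where the $g_i$ are the preactivations of the second layer. For sigmoid activations, $\Phi$ is Pfaffian with a format depending only on the number and widths of the later layers~\cite[Proposition 4.1]{LL26}.

\begin{theorem}\label{thm:deep}
Let $g_1,\dots,g_k$ have the form~\eqref{eq:network} with the same $w$ hidden units, whose weights lie in $q^{-1}\Z^n$ with lattice constant $L$. Let $\Phi$ be Pfaffian on $\R^k$ of format $(\alpha,\beta,s)$, and suppose $f=\Phi(g_1,\dots,g_k)\not\equiv0$. There is $C'=C'(n,k,\alpha,\beta,s)$ such that, for $X$ uniform in $B(p,\rho)$,
\[
\prob\{\dist_\infty(X,\cZ(f))\le\varepsilon\}\le C'Lw\,\varepsilon/\rho .
\]
If $0$ is a regular value of $f$, then also $\md(\cZ(f))\le C'(Lw)^n$.
\end{theorem}

\begin{proof}
Implicit constants may depend on $n,k,\alpha,\beta,s$. By Lemma~\ref{lem:levels} we may assume that $0$ is a regular value. On a transverse $I$-slice of dimension $d$, use the coordinates $y_j=\ee^{-x_j/q}$. Then $g_i=P_i(y)/P_0(y)$, with polynomials of degree $O(Lw)$ and $P_0>0$ on the positive orthant. Each non-degenerate solution of~\eqref{eq:gauss-system} for $f$ gives a non-degenerate solution $(y,t)\in\R^d\times\R^k$ of
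\[
P_0t_i=P_i\quad(i\le k),\qquad \Phi(t)=0,\qquad \sum_i\partial_i\Phi(t)\,P_0^2\,\partial_{\tau_l}g_i=0\quad(l<d).
\]
The functions $P_0^2\,\partial_{\tau_l}g_i$ are polynomials in $y$ of degree $O(Lw)$. Lemma~\ref{lem:bidegree} therefore gives $N_I=O((Lw)^d)$. The case $I=[n]$ is the degree bound. Proposition~\ref{prop:coordinate}, with $J=[n]$, gives the tube bound when $Lw\varepsilon\le\rho$, and otherwise it is trivial.
\end{proof}

\subsection{Real weights}
For real weights no algebraic substitution is available, and we have no polynomial bound for the section degrees. We avoid them by detecting the distance to $\cZ(f)$ through complex zeros on random lines.

\begin{theorem}\label{thm:real}
Let $f\not\equiv0$ be as in~\eqref{eq:network}, and put
\[
\Gamma=\Bigl(\sum_k\|a_k\|\Bigr)\Bigl(\sum_k\|a_k\|^{-1}\Bigr)\le\kappa w^2,\qquad \kappa=\frac{\max_k\|a_k\|}{\min_k\|a_k\|}.
\]
If $X$ is uniform in $B(p,\rho)$, then for every $\varepsilon>0$,
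\[
\prob\{\dist(X,\cZ(f))\le\varepsilon\}\le C\sqrt{n\min\{n,w\}}\;\Gamma\log(2w)\,\frac\varepsilon\rho .
\]
\end{theorem}

The proof uses three classical facts.
\begin{enumerate}
\item[(F1)] If a real polynomial $P$ has degree $k\ge1$ and leading coefficient $a$, then $\{t\in\R\colon|P(t)|\le M\}$ has measure at most $4(M/|a|)^{1/k}$ \cite{Pol28}.
\item[(F2)] A nonzero sum of $N$ terms $c_\nu\ee^{\nu z}$, with $c_\nu\in\C$ and frequencies $\nu$ in a real interval of length $\Delta$, has at most $N-1+h\Delta/(2\pi)$ zeros in a horizontal strip of height $h$ \cite[Part III, Problem 206.2]{PS72}.
\item[(F3)] If $F$ is holomorphic on $|z|\le22R$, with $F(0)\ne0$ and $|F|\le\ee^K|F(0)|$, then $|F|\ge\ee^{-CK}|F(0)|$ on some circle $|z|=R'$ with $3R<R'<4R$. This is a case of the minimum modulus theorem~\cite[Chapter I, Theorem 11]{Lev80}.
\end{enumerate}

\begin{lemma}\label{lem:lines}
Let $f$ be real analytic on $\R^n$, with $f(x)\ne0$ and $f(x+\varepsilon_0v)=0$, where $\|v\|=1$ and $0<\varepsilon_0\le\varepsilon$. Let $R(Y)$ be the radius of convergence of the Taylor series of $z\mapsto1/f(x+zY)$ at $0$. If $Y$ is standard Gaussian in a subspace containing $v$, then $\prob\{R(Y)>4\varepsilon\}<0.4$.
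\end{lemma}

\begin{proof}
Write $1/f(x+zY)=\sum_kH_k(Y)z^k$, where $H_k$ is a homogeneous polynomial of degree $k$. On its real interval of convergence, the product of this series with $f(x+zY)$ equals $1$. Hence $R(v)\le\varepsilon$, that is, $\limsup_k|H_k(v)|^{1/k}\ge1/\varepsilon$.

Fix the component $Y'$ of $Y$ orthogonal to $v$. The coefficient of $t^k$ in $H_k(Y'+tv)$ is $H_k(v)$. By (F1), each of the increasing sets
\[
T_l=\{t\in\R\colon|H_k(Y'+tv)|\le(4\varepsilon)^{-k}\text{ for all }k\ge l\}
\]
has measure at most $\inf_{k\ge l}\varepsilon^{-1}|H_k(v)|^{-1/k}\le1$. Their union contains every $t$ with $R(Y'+tv)>4\varepsilon$, and has Gaussian measure at most $(2\pi)^{-1/2}<0.4$.
\end{proof}

The next lemma shows that a complex zero forces the argument to vary along horizontal lines. It assumes no bound on the growth of the function.

\begin{lemma}\label{lem:argument}
There is an absolute constant $c_1>0$ with the following property. If $g\not\equiv0$ is holomorphic near the square $[-3r,3r]^2\subset\C$ and has a zero in $[-r,r]^2$, then
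\[
\mathcal I:=\iint_{[-3r,3r]^2}|\partial_x\arg g(x+\ii y)|\,\dd x\,\dd y\ge c_1r .
\]
\end{lemma}

\begin{proof}
We may assume $r=1$ and $\mathcal I\le1$. Let $N(t)$ count the zeros in $[-t,t]^2$ with multiplicity. Put $t_0=1$ and $t_{j+1}=t_j+\frac12N(t_j)^{-1/2}$. As long as $N$ more than quadruples at each step, we have $N(t_j)\ge4^j$ and $t_j<2$. This cannot continue indefinitely. Hence there is $t\in[1,2)$ with $N(t+\delta)\le4N$, where $N=N(t)\ge1$ and $\delta=\frac12N^{-1/2}$.

Choose a smooth function $0\le\chi\le1$, equal to $1$ on $[-t,t]$ and supported in $[-t-\delta,t+\delta]$, with $|\chi''|\le CN$. The function $U=\log|g|$ has an integrable gradient, and $\partial_yU=-\partial_x\arg g$. Put
\[
S(y)=\int\chi(x)\,\partial_yU\,\dd x,\qquad m(y)=\int\chi''(x)\,U\,\dd x .
\]
Then $\int|S|\le\mathcal I$ and $\int|m'|\le CN$. If $x_j+\ii y_j$ are the zeros of $g$, the formula for $\Delta U$ gives, as distributions,
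\begin{equation}\label{eq:sawtooth}
S'=2\pi\sum_j\chi(x_j)\,\delta_{y_j}-m .
\end{equation}
Choose continuity points $y_+\in(t,t+\delta)$ and $y_-\in(-t-\delta,-t)$ of $S$ with $|S(y_\pm)|\le\mathcal I/\delta=2\sqrt N\mathcal I$. Integrating~\eqref{eq:sawtooth} shows that the mean of $m$ on $[y_-,y_+]$ is $O(N)$. Therefore $|m|\le CN$ on this interval.

Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(a)=\min\{|a|,1\}$. It increases by at least $1$ on every interval of length $2\pi$. All jumps of $S$ are upwards, and each of the $N$ zeros in $[-t,t]^2$ contributes $2\pi$ to them. Thus
\[
4\sqrt N\,\mathcal I\ge\Psi(S(y_+))-\Psi(S(y_-))\ge N-\int_{y_-}^{y_+}|S||m|\ge N-CN\mathcal I ,
\]
and $\mathcal I\ge1/(C+4)$.
\end{proof}

The variation of the argument is controlled by a count of real zeros, in which the biases must be allowed to be complex.

\begin{proposition}\label{prop:zeros}
Let $a_1,\dots,a_w>0$ and $c_0,d_k,\zeta_k\in\C$. If
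\begin{equation}\label{eq:univariate}
g(z)=c_0+\sum_{k=1}^w\frac{d_k}{1+\ee^{a_k(z-\zeta_k)}}
\end{equation}
is not identically zero, then it has at most $C(\sum_ka_k)(\sum_ka_k^{-1})$ distinct real zeros.
\end{proposition}

\begin{proof}
Rescale $z$ so that $\sum_k2\pi/a_k=w$, and put $A=\sum_ka_k$. By the Cauchy--Schwarz inequality $A\ge2\pi w$, and we must prove the bound $O(wA)$. Let $x_k=\re\zeta_k$ and
\[
Q(z)=\prod_k\bigl(1+\ee^{a_k(z-\zeta_k)}\bigr),\qquad G=Qg .
\]
Then $G$ is a nonzero exponential sum with frequencies in $[0,A]$. It has finitely many real zeros, and they include those of $g$. We measure functions on vertical lines by
\[
\|F\|_x=\sup_{y\in\R}|F(x+\ii y)|\,|1+\ii y/w|^{-w},
\]
and use the inequalities
\begin{equation}\label{eq:weight}
|1+\ii y/w|^w\le|1+(h+\ii y)/w|^w\le\ee^h|1+\ii y/w|^w,\qquad h\ge0 .
\end{equation}

\emph{Step 1: horizontal growth.}
Let $H(x)=\log\|G\|_x$, and let $m(x,x')$ be the slope of its chord over $[x,x']$. For $x<x'<x''$, apply the three lines theorem on the strip over $[x,x'']$ to $G(z)(1+(z-x)/w)^{-w}$ and to $G(z)(1+(x''-z)/w)^{-w}$. With~\eqref{eq:weight}, this gives
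\[
m(x,x')-1\le m(x,x'')\le m(x',x'')+1 .
\]
Letting $x''\to\infty$ or $x\to-\infty$ shows that all slopes lie in $[-1,A+1]$. Moreover, the slope of a chord exceeds that of any chord to its right by at most $4$. Let $\lambda(x)$ be the supremum of the slopes of chords in $(-\infty,x]$. This function is nondecreasing, takes values in $[-1,A+1]$, and satisfies
\begin{equation}\label{eq:slopes}
\lambda(x)-4\le m(x,x')\le\lambda(x'),\qquad x<x' .
\end{equation}

\emph{Step 2: vertical growth.}
Put $U(x)=\sum_ka_k\max\{x-x_k,0\}$ and $T=H-U$. Call $x$ \emph{good} if
\[
\eta(x):=-\sum_k\log\bigl(1-\ee^{-a_k|x-x_k|}\bigr)\le w .
\]
Since $\int_\R\eta=\pi w/6$, every interval of length $1$ contains a good point. Since $-\log(1-\ee^{-a})\le1/a$, every point at distance at least $1$ from all $x_k$ is good. At a good point we have $|\log|Q(x+\ii y)|-U(x)|\le w$ for all $y$, and hence
\begin{equation}\label{eq:norm-g}
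\log\|g\|_x=T(x)+O(w).
\end{equation}
We claim that at a good point,
\begin{equation}\label{eq:vertical}
M:=\max_{|y|\le2w}|g(x+\ii y)|\ge\ee^{T(x)-O(w)} .
\end{equation}
Let $\tau_k$ be the least integer multiple of $2\pi/a_k$ with $\tau_k\ge1$, so that $\sum_k\tau_k\le2w$. Put $F_0(y)=g(x+\ii y)$ and $F_j(y)=F_{j-1}(y+\tau_j)-F_{j-1}(y)$. The $k$-th term of $F_0$ has period $\tau_k$, so $F_w=0$. Also $|F_{j-1}|\le2^wM$ on $[0,\tau_j]$. For integers $N\ge0$, let $M_j(N)$ be the supremum of $|F_j|$ on $[0,N+1)$. Telescoping in steps of $\tau_j\ge1$ gives
\[
M_{j-1}(N)\le2^wM+\sum_{l=0}^{N-1}M_j(l).
\]
By descending induction on $j$,
\[
M_0(N)\le2^wM\sum_{l<w}\binom Nl\le(2\ee)^wM(1+N/w)^w .
\]
The same argument applies to $y\le0$. Thus $\|g\|_x\le\ee^{O(w)}M$, which proves~\eqref{eq:vertical}.

\emph{Step 3: zeros near break points.}
For $l\in\Z$, choose a good point $x\in[lw,(l+1)w]$. By~\eqref{eq:vertical} there is $z_0=x+\ii y_0$ with $|y_0|\le2w$ and $\log|G(z_0)|\ge H(x)-O(w)$. Apply Jensen's formula to $G(z)\ee^{-\lambda(x)z}$ on the discs of radii $3w$ and $6w$ about $z_0$. By~\eqref{eq:slopes}, the number of zeros of $G$ in $[lw,(l+1)w]$ is at most
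\begin{equation}\label{eq:local-count}
Cw\bigl[1+\lambda((l+7)w)-\lambda((l-6)w)\bigr].
\end{equation}
The increments of $\lambda$ here have sum $O(A)$ over all $l$.

Take as \emph{break points} the $x_k$, the finite numbers among $\sup\{x\colon\lambda(x)<j\}$ for $j\in\Z$, and two points enclosing all real zeros of $G$. There are $O(A)$ of them. Let $B\ge30$ be an absolute constant, to be chosen in Step~5. Summing~\eqref{eq:local-count} shows that $O(BwA)$ zeros lie within distance $Bw$ of a break point. It remains to show that each open interval $J$ between consecutive break points contains $O(w)$ further zeros of $g$. No implicit constant below depends on $B$.

\emph{Step 4: approximation by a short exponential sum.}
On $J$ the function $U$ is affine and $\lambda$ varies by at most $1$. By~\eqref{eq:slopes}, there is $\mu\in\R$ such that all chords of $T$ in $J$ have slopes in $[\mu-3,\mu+3]$. In the vertical strip over $J$, geometric series give an absolutely convergent expansion
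\[
g(z)=\sum_\nu c_\nu\ee^{\nu z},\qquad \nu\in\bigcup_ka_k\Z .
\]
Let $\chi$ be the convolution of the indicator function of $[-\frac12,\frac12]$ with $w+1$ copies of the uniform density on $[-\frac1{2(w+1)},\frac1{2(w+1)}]$. It is supported in $[-1,1]$, and its integer translates sum to $1$. Moreover $\chi(\nu)=\int K(y)\ee^{\ii\nu y}\,\dd y$, with $|K(y)|\le\min\{1,4w/|y|\}^{w+2}$. Hence $g=\sum_{j\in\Z}E_j$, where
\[
E_j(z)=\sum_\nu\chi(\nu-\mu-j)\,c_\nu\ee^{\nu z}=\int K(y)\,\ee^{-\ii(\mu+j)y}g(z+\ii y)\,\dd y
\]
is a finite exponential sum. We have $\int|K(y)||1+\ii y/w|^w\,\dd y\le\ee^{O(w)}$ and $|1+\ii(a+b)|\le2|1+\ii a||1+\ii b|$ for real $a,b$. It follows that $\|E_j\|_x\le\ee^{O(w)}\|g\|_x$ for $x\in J$.

Let $x\in J$ have distance at least $2$ from $\partial J$, and let $x'=\sup J-1$, a good point. The function $E_j(z)\ee^{-(\mu+j-1)z}(1+(x'-z)/w)^{-w}$ is bounded on $\re z\le x'$. The maximum principle, \eqref{eq:weight} and~\eqref{eq:norm-g} give
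\[
\|E_j\|_x\le\ee^{-(\mu+j-2)(x'-x)}\|E_j\|_{x'}\le\ee^{O(w)+T(x)-(j-5)(x'-x)} .
\]
Sum this over $j\ge6$, and argue from the left end of $J$ for $j\le-6$. With $E=\sum_{|j|\le5}E_j$, we obtain
\begin{equation}\label{eq:approx}
\|g-E\|_x\le\ee^{O(w)+T(x)-\dist(x,\partial J)} .
\end{equation}
The frequencies of $E$ lie in $[\mu-6,\mu+6]$, so there are at most $\sum_k(1+12/a_k)\le3w$ of them.

\emph{Step 5: the remaining zeros.}
Let $x\in J$ be a zero of $g$ with $\dist(x,\partial J)\ge Bw$, and let $z_0=x+\ii y_0$ attain the maximum in~\eqref{eq:vertical}. Put $\phi(z)=\ee^{-\mu(z-x)-T(x)}$. Then $|g\phi(z_0)|\ge\ee^{-O(w)}$. On the disc $|z-z_0|\le22w$, the estimates~\eqref{eq:norm-g} and~\eqref{eq:approx} give
\[
|g\phi|\le\ee^{O(w)},\qquad|(g-E)\phi|\le\ee^{O(w)-Bw}.
\]
By (F3), $|g\phi|\ge\ee^{-O(w)}$ on a circle about $z_0$ with radius between $3w$ and $4w$. Fix $B$ so large that this forces $|g-E|<|g|$ on the circle. The enclosed disc contains $x$ and lies in the strip $|\im z|\le6w$.

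Take one such disc for each remaining zero in $J$. The inequality $|g-E|<|g|$ holds on the boundary of their union. By Rouch\'e's theorem, $g$ and $E$ have equally many zeros in this union, and by (F2) this number is $O(w)$.
\end{proof}

\begin{corollary}\label{cor:near-zeros}
For $g$ as in Proposition~\ref{prop:zeros} and every $r>0$, the set of real points within distance $r$ of a complex zero of $g$ has measure at most $C\gamma r$, where $\gamma=(\sum_ka_k)(\sum_ka_k^{-1})$.
\end{corollary}

\begin{proof}
Fix $y$ such that $g$ has no zero or pole on $\R+\ii y$. For $\vartheta\in[0,\pi)$, the function $x\mapsto\im(\ee^{-\ii\vartheta}g(x+\ii y))$ has the form~\eqref{eq:univariate} with each $a_k$ repeated twice. It vanishes identically for at most one $\vartheta$, and otherwise has $O(\gamma)$ zeros. Integrating the number of zeros over $\vartheta$ gives
\[
\int_\R|\partial_x\arg g(x+\ii y)|\,\dd x=O(\gamma).
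\]
Remove from the set in question all points within $3r$ of some $\re\zeta_k$. These have measure at most $6wr\le6\gamma r$. Lemma~\ref{lem:argument} applies to the square centred at any point of the remaining set $\mathcal B$. Integrating over $\mathcal B$ yields $c_1r\vol\mathcal B\le(6r)^2O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $Y$ be standard Gaussian in the span of the $a_k$, which has dimension $d\le\min\{n,w\}$. The variables $Z_k=\langle a_k,Y\rangle/\|a_k\|$ are standard normal. With probability at least $39/40$ they all satisfy $|Z_k|\ge1/(40w)$, and $\E[|Z_k|^{-1}\mathbf 1_{\{|Z_k|\ge1/(40w)\}}]=O(\log(2w))$. Three applications of Markov's inequality give a set $\mathcal G$ of directions, of probability at least $0.9$, on which
\[
\|Y\|\le C\sqrt d,\qquad\gamma(Y):=\sum_k|\langle a_k,Y\rangle|\cdot\sum_k|\langle a_k,Y\rangle|^{-1}\le C\Gamma\log(2w).
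\]
Call $(x,Y)$ \emph{bad} if $Y\in\mathcal G$ and the meromorphic function $z\mapsto f(x+zY)$ has a zero with $|z|\le4\varepsilon$.

Suppose $0<\dist(x,\cZ(f))\le\varepsilon$. The displacement to a nearest zero lies in the span of the $a_k$. By Lemma~\ref{lem:lines}, the pair $(x,Y)$ is bad with probability at least $1/2$. Since $\cZ(f)$ is a null set, taking $X$ and $Y$ independent gives
\[
\prob\{\dist(X,\cZ(f))\le\varepsilon\}\le2\,\prob\{(X,Y)\text{ is bad}\}.
\]
Now fix $Y\in\mathcal G$. On almost every line parallel to $Y$, the function $f$ is not identically zero. By the identity $\sigma(t)=1-\sigma(-t)$, it has there the form~\eqref{eq:univariate} with slopes $|\langle a_k,Y\rangle|$. Corollary~\ref{cor:near-zeros} shows that the bad points of the line have length $O(\gamma(Y)\|Y\|\varepsilon)$. The lines meeting $B(p,\rho)$ have a cross-section of volume $\omega_{n-1}\rho^{n-1}$. The conditional probability of a bad pair is therefore $O(\theta_n\sqrt d\,\Gamma\log(2w)\,\varepsilon/\rho)$, as required.
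\end{proof}

\subsection{A superlinear lower bound}
A network on the line has $3w+1$ parameters, which suggests $O(w)$ zeros. However, the partial fraction expansion of $\tanh$ repeats one oscillating profile at infinitely many scales, and many of the copies can be made visible at once.

\begin{theorem}\label{thm:lower}
For all large $w$ there is a function~\eqref{eq:network} on $\R$, with $a_k\in[1,2]$ and $b_k=0$, that has $\Omega(w\log w)$ zeros, all of them simple. Consequently, in every dimension, no bound $O_n(w\varepsilon/\rho)$ holds in Theorem~\ref{thm:real}, even for regular zero sets and $\kappa\le2$.
\end{theorem}

\begin{proof}
Let $x>0$ and let $t$ range over the positive odd integers. Put $\vartheta_t=\arctan(x/t)$ and $\xi_t=\sin^2\vartheta_t=x^2/(x^2+t^2)$. Then
\[
\psi(x):=\frac{\pi x}4\tanh\frac{\pi x}2=\sum_t\xi_t .
\]
Since $x\partial_x\xi_t=2\xi_t(1-\xi_t)$, we have $(x\partial_x)^j\psi=\sum_tP_j(\xi_t)$, where $P_j$ has degree exactly $j+1$ and $P_j(0)=0$. The span of these functions for $0\le j<w$ therefore contains $\sum_tP(\xi_t)$ whenever $\deg P\le w$ and $P(0)=0$. With $k=\lfloor w/4\rfloor$, it contains
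\[
h(x)=\sum_ts_t^{2k}\cos(4k\vartheta_t),\qquad s_t=\sin2\vartheta_t=\left(1+\frac{(x-t)^2}{2xt}\right)^{-1}.
\]
Fix an odd $t\le\sqrt k/5$ and $x\in[t,t+\frac12]$, and put $b=1/(8xt)$. Then $1/s_t\le1+b$. If $|t'-t|=2j$ with $j\ge1$, then $|x-t'|\ge3j/2$ and $t'\le3tj$. Hence $1/s_{t'}\ge1+3jb\ge(1+b)(1+jb)$, and
\[
\sum_{t'\ne t}\left(\frac{s_{t'}}{s_t}\right)^{2k}\le2\sum_{j\ge1}(1+jb)^{-2k}\le\frac2{b(2k-1)}\le\frac{24t^2}{2k-1}<1 .
\]
Thus $h$ has the sign of $\cos(4k\vartheta_t)$ wherever this cosine equals $\pm1$. On $[t,t+\frac12]$ the angle $\vartheta_t$ increases by at least $1/(8t)$, so $h$ changes sign at least $k/(2\pi t)-2$ times. Summing over odd $t\le\sqrt k/5$ gives $\Omega(k\log k)$ sign changes.

We have $(x\partial_x)^j\psi(x)=\partial_\lambda^j\psi(\ee^\lambda x)|_{\lambda=0}$. Replace these derivatives by forward difference quotients with a small step $\eta$. The finitely many sign changes persist, and the result is $x$ times a linear combination of the functions $\tanh(\pi\ee^{l\eta}x/2)=2\sigma(\pi\ee^{l\eta}x)-1$, $0\le l<w$. Divide by $x$ and rescale the variable by $\pi$. A small change of $c_0$ then makes $0$ a regular value. For the last assertion, regard the network as a function of $x_1$ on $\R^n$ and use~\eqref{eq:hyperplanes}.
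\end{proof}

\section{Robustness}\label{sec:robustness}
Let $F\colon\R^n\to\R^m$ be a classifier, no two of whose scores are identical functions. Its tie locus $\Sigma$ lies in the union of the sets $\cZ(F_i-F_j)$. No perturbation of norm less than $\dist(x,\Sigma)$ changes the label of $x$, whether or not these sets are regular. A final softmax preserves the order of the scores and may be ignored.

\begin{corollary}\label{cor:tails}
Let $X$ be uniform in $B(p,\rho)$, or let $X\sim\mathcal N(p,\varsigma^2I_n)$. For every $t>0$,
\[
\prob\{\mC_p(X)>t\}\le\binom m2\frac Kt ,
\]
where $K$ may be chosen as follows.
\begin{enumerate}
\item If all score differences are Pfaffian of format $(\alpha,\beta,s)$, then $K=3nK_1$ for uniform sampling and $K=4\sqrt n\,K_1$ for Gaussian sampling, where $K_1=2^{s(s+1)/2+1}(\alpha+2\beta+1)^{s+1}$.
\item For one hidden sigmoid layer with rational weights, $K=7\sqrt n\,\Lambda\le7n^{3/2}Lw$.
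\item For a deeper network whose score differences are as in Theorem~\ref{thm:deep}, $K=C'Lw$.
\item For one hidden sigmoid layer with real weights, $K=C\sqrt{n\min\{n,w\}}\,\Gamma\log(2w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In $B(p,\rho)$, the event implies $\dist(X,\cZ(F_i-F_j))\le\rho/t$ for some pair. The uniform bounds follow from Theorems~\ref{thm:pfaffian}, \ref{thm:lattice}, \ref{thm:deep} and~\ref{thm:real}. They do not depend on $\rho$. Since $\mathcal N(p,\varsigma^2I_n)$ is a mixture of uniform distributions on balls centred at $p$~\cite[Lemma 5.4]{LL26}, they also hold for Gaussian sampling.

For the better Gaussian constant in (1), take $p=0$ and $\varsigma=1$, and consider one pair. By Theorem~\ref{thm:pfaffian}, the ball $\|x\|\le2\sqrt n$ contributes at most $2K_1\sqrt n/t$. On the shell $2^j\sqrt n<\|x\|\le2^{j+1}\sqrt n$, $j\ge1$, the density of $X$ is at most $\sqrt2\exp(-4^{j-1})$ times that of $\mathcal N(0,2I_n)$. The shell therefore contributes at most $2^{j+1}\exp(-4^{j-1})K_1\sqrt n/t$. These coefficients have sum less than $2$.
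\end{proof}

\begin{remark}
Let $n\ge2$ and $m=2$, let $\Sigma$ consist of $N$ parallel hyperplanes, and let $X$ be uniform in $B(0,\rho)$. As in~\eqref{eq:hyperplanes},
\[
\lim_{\rho\to\infty}\lim_{t\to\infty}t\,\prob\{\mC_0(X)>t\}=\frac{n-1}nN\theta_n .
\]
By Remark~\ref{rem:sharp}, the bound $7\sqrt n\,\Lambda$ in (2) is attained up to an absolute constant, for all $n\ge2$ and all $w$. By Theorem~\ref{thm:lower}, any valid constant in (4) is $\Omega(\sqrt n\,w\log w)$, even for $\kappa\le2$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}
The Pfaffian tube formula holds without regularity, with the correct codimension, and with a Gaussian constant independent of the dimension. For a sigmoid layer with rational weights and fixed lattice constant, the worst-case coefficient of $1/t$ in the condition-number tail has order exactly $w$, although the degree of the Gauss map can have order $w^n$.

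\subsection{Real weights}
For weight vectors of comparable norms, the worst-case coefficient lies between $w\log w$ and $w^2\log w$, and we have not closed this gap. Theorem~\ref{thm:real} also depends on the ratio $\kappa$. This dependence enters only through Proposition~\ref{prop:zeros}, so a better zero count for the functions~\eqref{eq:univariate} with complex $\zeta_k$ would carry over to tubes in every dimension.

\subsection{Several wide layers}
The constant in Theorem~\ref{thm:deep} comes from Khovanskii's induction and grows rapidly with the later widths. Conjecture~4.11 of~\cite{LL26} is not settled here when these widths grow as well.

\end{document}
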